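\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ty}{\mathbf t}
\newcommand{\g}{\Gamma}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rep}{\operatorname{Rep}}

\begin{document}

\title[Equivalence and independence of types]{Equivalence and independence of types\\ over arbitrary valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a discrete valued field, a type is known to be determined by its order function, and also by its set of representatives. We prove both statements for proper types over an arbitrary valued field, and we find exactly the fields over which they hold for the other types. Moreover, the order functions of inequivalent proper types of degree at most $M$ are linearly independent on the polynomials of degree at most $2M$, and this bound is optimal. Finally, we characterize the functions and the sets of polynomials which come from types.
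\end{abstract}

\maketitle

\section{Introduction}

In 1936, S. MacLane used key polynomials to describe the extensions to $K(x)$ of a discrete valuation $v$ on a field $K$ \cite{mcla}. Six decades later, J. Montes turned this description into a factorization algorithm, whose basic data structure is called a \emph{type} \cite{HN}. M. Vaqui\'e extended MacLane's theory to arbitrary valued fields \cite{Vaq}, and the algorithm has since been studied in this generality too \cite{OM}.

A type $\ty$ encodes a valuation $\mu$ on $K(x)$ and the class of a key polynomial $\phi$ for $\mu$. Types encoding the same data are called equivalent. The multiplicity of $\phi$ in the graded algebra of $\mu$ defines an \emph{order function} $\ord_\ty$ on $K[x]$, and the monic polynomials of least degree having order one form the set $\rep(\ty)$ of \emph{representatives}. In 2014, E. Nart proved that, for $v$ discrete of rank one,
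\begin{equation}\label{nart}
\ty\equiv\ty^*\iff \ord_\ty=\ord_{\ty^*}\iff\rep(\ty)=\rep(\ty^*)
\end{equation}
\cite[Thm. 4.1]{types}. His proof relies on finite chains of ordinary augmentations, and on the fact that two valuations with a common representative are comparable. Both ingredients fail over general valued fields.

Some special types have been classified since. Extending \cite{gen}, Moraes de Oliveira and Nart matched the strong inductive types over a henselian field with the Okutsu classes of defectless polynomials \cite[Thm. 5.14]{defless}. Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e generalized this to the types based on a primitive node of the valuative tree \cite[Sec. 2]{frames}. For these types, over a henselian field, it follows that the representatives determine the type. Also, \cite[Prop. 6.3]{VT} gives a criterion for the equivalence of two valuations, and Nart, Novacoski and Peruginelli describe the classes of key polynomials by open balls in an algebraic closure \cite[Sec. 5]{NNP}.

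In this paper we determine the whole range of validity of (\ref{nart}). We call type any pair $\ty=(\mu,\phi)$, with no condition on $\mu$ or on its restriction $v$ to $K$. Let $\g$ be the value group of $v$ and $\gq$ its divisible hull. The type is \emph{commensurable} if $\mu(\phi)\in\gq$, and \emph{proper} if $\mu(\phi)$ is the value of a polynomial of smaller degree. All types considered in \cite{types} are proper. The following table shows when each invariant determines the types of a given class over $(K,v)$, up to equivalence (Theorems \ref{main} and \ref{fields}).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
types & by $\ord_\ty$ & by $\rep(\ty)$\\ \hline
proper & always & always\\
commensurable & always & iff $\g$ is dense in $\gq$\\
incommensurable & iff $v$ is henselian & iff $v$ is henselian and $\g=\gq$
\end{tabular}
\end{center}
In the three entries marked ``always'', the valuation $v$ need not be given: the invariant determines it too. Also, we find the exact degree in which two order functions first differ.

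Our second main result extends (\ref{nart}) from two types to any finite number of them. The order functions of pairwise inequivalent proper types of degree at most $M$ are \emph{linearly independent on the polynomials of degree at most $2M$} (Theorem \ref{indep}). The types may lie over different valuations of $K$. Degree $M$ is enough, unless one of these valuations has a finite residue field and a least positive value; over such a valuation, $2M$ cannot be lowered. For types which are not proper we obtain the independence of distinct order functions, but no bound on the degree (Corollary \ref{allindep}).

Thirdly, we find the images of the two invariants. A function $\om\colon K[x]\setminus\{0\}\to\Z_{\ge0}$ taking the value $1$ is the order function of a type if and only if
\begin{equation}\label{axioms}
\begin{array}{l}
\om(fg)=\om(f)+\om(g),\\[2pt]
\om(f)\ne\om(g)\ \Longrightarrow\ \om(f+g)\in\{\om(f),\om(g)\},
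\end{array}
\end{equation}
and all types with this order function can be reconstructed from $\om$ (Theorem \ref{imageord}). Here we use the method of rigid elements of Ware and Arason--Elman--Jacob \cite{Ware,AEJ}. The sets of representatives are characterized in Theorem \ref{imagerep}.

The paper is organized as follows. Section \ref{secTypes} contains the background and a construction of types which needs no chain of augmentations. Section \ref{secEquiv} deals with equivalence, section \ref{secIndep} with independence, and section \ref{secImage} with the images. Section \ref{secEx} gives two examples.

Let us finish with a computational remark. Over a discrete valued field, the second condition in (\ref{nart}) may be replaced with a single equality. For each proper type $\ty$ there is one polynomial $g$ such that $\ord_{\ty^*}(g)=\ord_\ty(g)$ forces $\ty^*\equiv\ty$, for every proper type $\ty^*$ over $(K,v)$. For a nontrivial $v$, such a test exists precisely when $\g$ has a least positive element (Theorem \ref{test}).

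\section{Types over arbitrary valued fields}\label{secTypes}

Let $K$ be any field. For a valuation $w$ on a field, we denote by $\oo_w$, $\m_w$, $\g_w$ its valuation ring, maximal ideal and value group. The trivial valuation is allowed. Valuations with the same ring are called equivalent, and we identify them whenever it is convenient.

For a monic irreducible $\phi\in K[x]$, let $K_\phi=K[x]/(\phi)$. As a vector space, we identify $K_\phi$ with the space $V_\phi$ of polynomials of degree less than $\deg\phi$. A valuation $w$ on $K_\phi$ is regarded as a function on $K[x]$ too, with $w(\phi)=\infty$. Inequalities like $\mu\le w$ are meant pointwise on $K[x]$.

\subsection{Key polynomials}
Let $\mu$ be a valuation on $K(x)$ and $v$ its restriction to $K$. Put $\g=\g_v$ and $\gq=\g\otimes\Q$. For $g\in K[x]$, let $H_\mu(g)$ be its initial term in the graded algebra of $\mu$ on $K[x]$. We write $g\sim_\mu h$ if $\mu(g-h)>\mu(g)$, and $\phi\mid_\mu g$ if $g\sim_\mu\phi h$ for some $h\in K[x]$. A monic $\phi$ is a \emph{key polynomial} for $\mu$ if $H_\mu(\phi)$ is a prime element and $\phi\nmid_\mu a$ for all nonzero $a$ of smaller degree.

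\begin{proposition}\label{basic}\cite[Props. 2.3, 2.12, Lems. 2.5, 2.6, 2.8]{KP}
Let $\phi$ be a key polynomial for $\mu$.
\begin{enumerate}
\item If $g=\sum_s a_s\phi^s\ne0$ with $a_s\in V_\phi$, then $\mu(g)=\min_s\mu(a_s\phi^s)$. The least index attaining this minimum is the multiplicity of $H_\mu(\phi)$ in $H_\mu(g)$.
\item The polynomial $\phi$ is irreducible, and the restriction of $\mu$ to $V_\phi$ is a valuation $w$ on $K_\phi$ extending $v$.
\item If $a\in V_\phi$ and $\mu(a)>\mu(\phi)$, then $\phi+a$ is a key polynomial for $\mu$.
\end{enumerate}
\end{proposition}

The index $(\g_w\colon\g)$ is finite, so that $\g_w$ has a least positive element if and only if $\g$ has one.

\begin{proposition}\label{augm}\cite[Lem. 2.3]{VT}, \cite[Prop. 6.3]{KP}
With the above notation, suppose that $\mu(\phi)<\ga'$ both belong to $\gq$. The formula $\rho(\sum_s a_s\phi^s)=\min_s\{w(a_s)+s\ga'\}$ defines a valuation $\rho=[\mu;\phi,\ga']$, for which $\phi$ is a key polynomial. If $k$ is the order of $\ga'$ modulo $\g_w$, then $\phi^k+a$ is a key polynomial for $\rho$, for all $a\in V_\phi$ with $w(a)=k\ga'$.
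\end{proposition}

\begin{proposition}\label{leaves}
Let $G\in K[x]$ be monic and irreducible.
\begin{enumerate}
\item \cite[Thm. 1.15]{Vaq}, \cite[Lem. 2.2]{VT} If $\mu\le u$ for a valuation $u$ on $K_G$, then every monic $\varphi$ of least degree with $\mu(\varphi)<u(\varphi)$ is a key polynomial for $\mu$.
\item \cite{BN}, \cite[Lem. 2.4, Thm. 2.6]{OM} Suppose that $\g_\mu\subset\gq$ and $\phi\mid_\mu G$ for a key polynomial $\phi$. Then $v$ has an extension $u$ to $K_G$ such that $\mu\le u$ and, for all nonzero $g\in K[x]$, we have $\mu(g)=u(g)$ if and only if $\phi\nmid_\mu g$.
\end{enumerate}
\end{proposition}

We shall also need a standard form of weak approximation.

\begin{lemma}\label{approx}
Let $w_1,\dots,w_r$ be valuations on a field, with $w_1$ nontrivial, and let $R=\bigcap_j\oo_{w_j}$.
\begin{enumerate}
\item Every positive $\alpha\in\g_{w_1}$ is the value of an element of $R$.
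\item If the rings $\oo_{w_j}$ are pairwise incomparable, there is a positive $\beta\in\g_{w_1}$ with the following property. For all $\alpha\in\g_{w_1}$ with $0<\alpha\le\beta$, some $h$ satisfies $w_1(h)=\alpha$ and $w_j(h)=0$ for $j>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $\oo_{w_1}$ is a localization of $R$ \cite[Lem. 3.2.6]{EP}. For (2), we may assume $r>1$. By \cite[Thm. 3.2.7]{EP}, there is $f\in R\cap\m_{w_1}$ with $f\equiv1$ modulo $\m_{w_j}$ for $j>1$. Take $\beta=w_1(f)$ and $h=f^2+p(1-f)$, where $p\in R$ has $w_1(p)=\alpha$.
\end{proof}

\subsection{Types and their representatives}

\begin{definition}
A \emph{type} on $K[x]$ is a pair $\ty=(\mu,\phi)$, where $\mu$ is a valuation on $K(x)$ and $\phi$ is a key polynomial for $\mu$. Its \emph{degree} is $\deg\phi$, and we say that $\ty$ lies \emph{over} the restriction $v$ of $\mu$ to $K$.

We write $(\mu,\phi)\equiv(\mu^*,\phi^*)$ if $\mu$ and $\mu^*$ are equivalent and $\phi\sim_\mu\phi^*$.

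For $g\ne0$, let $\ord_\ty(g)$ be the multiplicity of $H_\mu(\phi)$ in $H_\mu(g)$. We say that $\ty$ \emph{divides} $g$ if $\ord_\ty(g)>0$. The set of monic polynomials of least degree divided by $\ty$ is denoted by $\rep(\ty)$.
\end{definition}

Throughout, we use the notation $m=\deg\phi$, $\ga=\mu(\phi)$, and $w$ is the valuation on $K_\phi$ given by Proposition \ref{basic}. We call $(\phi,w,\ga)$ the \emph{data} of $\ty$. The same letters with a star refer to $\ty^*$. By Proposition \ref{basic}, the data determine $\mu$, and
\begin{equation}\label{rep}
\rep(\ty)=\{\phi+a\mid a\in V_\phi,\ w(a)>\ga\}.
\end{equation}
All representatives are irreducible and have order one. Replacing $\phi$ with any of them yields an equivalent type.

Let $e=(\g_\mu\colon\g_w)$ be the order of $\ga$ modulo $\g_w$. The type is \emph{proper} if $e=1$, \emph{commensurable} if $e<\infty$, and \emph{incommensurable} otherwise. For commensurable types we always embed $\g_\mu$ in $\gq$.

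In \cite{types}, a type is presented as a list of levels, which determines a valuation $\mu$ and a class of key polynomials $\phi$. The pair $(\mu,\phi)$ is proper by \cite[Lem. 4.3]{types}. Equivalence, representatives and order functions agree with ours, by \cite[Sec. 4.3]{types} and the expression of $H_\mu(g)$ in terms of the residual polynomial of $g$ \cite[Sec. 2.3]{types}.

Since $H_\mu(\phi)$ is a prime element, the mapping
\begin{equation}\label{tilde}
\tilde\mu(g)=(\mu(g),\ord_\ty(g))\in\g_\mu\times\Z
\end{equation}
is a valuation, for the lexicographic order. In particular, if $\ty$ divides $g$ and does not divide $h\neq0$, then
\begin{equation}\label{dom}
\ty\mbox{ divides }g+h\iff\mu(h)>\mu(g).
\end{equation}

\subsection{Construction of types}
Let $\phi$ be monic and irreducible, and let $w$ be a valuation on $K_\phi$. Take $\ga$ in an ordered group containing $\g_w$. We say that $(\phi,w,\ga)$ is \emph{admissible} if $\phi+a$ is irreducible for all $a\in V_\phi$ with $w(a)>\ga$. The data of a type are admissible, by (\ref{rep}).

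\begin{lemma}\label{irred}
Let $\rho\le w$ be a valuation on $K(x)$ such that $(\phi,w,\rho(\phi))$ is admissible. Then $\rho=w$ on $V_\phi$, and $\phi$ is a key polynomial for $\rho$.
\end{lemma}

\begin{proof}
The inequality $\rho\le w$ implies $\rho=w$ on $K$. Let $\varphi$ be monic of least degree with $\rho(\varphi)<w(\varphi)$. Suppose that $\deg\varphi<\deg\phi$, and write $\phi=q\varphi+r$ with $\deg r<\deg\varphi$. Then,
$$\rho(r)=w(r)=w(q\varphi)>\rho(q\varphi).$$
Hence $\rho(\phi)=\rho(q\varphi)<w(r)$, and $\phi-r=q\varphi$ is irreducible by hypothesis, which is absurd. Thus we may take $\varphi=\phi$, and Proposition \ref{leaves}(1) applies.
\end{proof}

\begin{proposition}\label{construct}
Every admissible triple $(\phi,w,\ga)$ is the data of a type.
\end{proposition}

\begin{proof}
We may assume that the ambient group is divisible. Let $\theta\in K_\phi$ be the class of $x$, and write each $g\in K[x]$ as $\sum_i g_i(x-\theta)^i$ with $g_i\in K_\phi$. Define
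$$\delta=\max_{i\ge1,\ \phi_i\ne0}\frac{\ga-w(\phi_i)}i,\qquad\rho(g)=\min_{i\ge0}\{w(g_i)+i\delta\}.$$
Then $\rho$ is the restriction of a monomial valuation on $K_\phi[x]$. It satisfies $\rho(g)\le w(g_0)=w(g)$ and $\rho(\phi)=\ga$. By Lemma \ref{irred}, the pair $(\rho,\phi)$ is the desired type.
\end{proof}

\section{Equivalence of types}\label{secEquiv}

\subsection{Comparison of order functions}
Given a type with data $(\phi,w,\ga)$, consider the $\oo_w$-modules
$$I_n=\{a\in K_\phi\mid w(a)>n\ga\},\qquad n\ge1.$$
Thus, $\rep(\ty)=\phi+I_1$. For any two types on $K[x]$, let $d(\ty,\ty^*)$ be the least degree of a polynomial at which $\ord_\ty$ and $\ord_{\ty^*}$ differ, or $\infty$ if there is none.

\begin{proposition}\label{compare}
Let $\ty$, $\ty^*$ be arbitrary types on $K[x]$.
\begin{enumerate}
\item If $\rep(\ty)\ne\rep(\ty^*)$, then $d(\ty,\ty^*)=\min\{m,m^*\}$.
\item If $\phi=\phi^*$, then $d(\ty,\ty^*)=nm$, where $n=\inf\{k\ge1\mid I_k\ne I_k^*\}$.
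\end{enumerate}
If $d(\ty,\ty^*)$ is finite, some monic polynomial of this degree is divided by exactly one of the two types.
\end{proposition}

\begin{proof}
Both order functions vanish in degree less than $\min\{m,m^*\}$. If the sets of representatives differ, some monic polynomial of this degree lies in exactly one of them. This proves (1).

Suppose that $\phi=\phi^*$, and take a nonzero $g=\sum_{s<n}a_s\phi^s$ with $a_s\in V_\phi$. By Proposition \ref{basic}(1), $\ord_\ty(g)$ is the unique index $s$ such that $a_s\ne0$ and
$$a_i/a_s\in I_{s-i}\ \mbox{ for }i<s,\qquad a_s/a_j\notin I_{j-s}\ \mbox{ for }j>s\mbox{ with }a_j\ne0,$$
the quotients being taken in $K_\phi$. These conditions involve only the modules $I_k$ with $k<n$, so that $\ord_\ty(g)=\ord_{\ty^*}(g)$. Finally, if $n<\infty$ and $a\in V_\phi$, then $\ty$ divides $\phi^n+a$ if and only if $a\in I_n$, and similarly for $\ty^*$.
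\end{proof}

\begin{theorem}\label{main}
Let $\ty$, $\ty^*$ be commensurable types on $K[x]$, over any two valuations of $K$. Let $N=\max\{e,e^*\}\min\{m,m^*\}$. The following conditions are equivalent.
\begin{enumerate}
\item $\ty\equiv\ty^*$.
\item $\ord_\ty=\ord_{\ty^*}$.
\item The types $\ty$ and $\ty^*$ divide the same monic polynomials of degree at most $N$.
\end{enumerate}
If both types are proper, these conditions are also equivalent to
\begin{enumerate}
\item[(4)] $\rep(\ty)=\rep(\ty^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (1) implies (2), and (2) implies (3). For proper types we have $N=\min\{m,m^*\}$, so that (3) and (4) are equivalent by the definition of the representatives.

Assume (3). By Proposition \ref{compare}, $d(\ty,\ty^*)>N$. Hence, we may take $\phi=\phi^*$, and $I_n=I^*_n$ for all $n\le\max\{e,e^*\}$. Choose $c\in K_\phi$ with $w(c)=e\ga$. Then $c\,\m_w=I_e=I_e^*$ is an $\oo_{w^*}$-module, so that $\oo_{w^*}\m_w\subset\m_w$. This implies $\oo_{w^*}\subset\oo_w$, because any $z\notin\oo_w$ has $z^{-1}\in\m_w$. By symmetry the two rings coincide.

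Thus, we may assume that $w=w^*$ and $\ga,\ga^*\in\gq$. Since $c\notin I_e=I^*_e$, we have $e\ga=w(c)\le e\ga^*$. By symmetry, $\ga=\ga^*$. The two types have the same data, and (1) follows.
\end{proof}

The bound $N$ is optimal. Suppose that $\ty$ is proper and $\g_w$ has a least positive element $\ep$. For any $k\ge1$, the type $\ty^*=([\mu;\phi,\ga+\ep/k],\phi)$ has $e^*=k$, and $I_n=I_n^*$ exactly for $n<k$. Hence, $d(\ty,\ty^*)=km=N$. For $k>1$, these two types have the same representatives.

\subsection{Types which are not proper}
We say that an invariant \emph{determines} a class of types if any two types in the class having the same invariant are equivalent. The group $\g$ is \emph{dense} in $\gq$ if it meets every interval $(\alpha,\beta)$ with $\alpha<\beta$ in $\gq$.

\begin{theorem}\label{fields}
Let $(K,v)$ be a valued field.
\begin{enumerate}
\item The set of representatives determines the commensurable types over $v$ if and only if $\g$ is dense in $\gq$.
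\item The order function determines the incommensurable types over $v$ if and only if $v$ is henselian.
\item The set of representatives determines the incommensurable types over $v$ if and only if $v$ is henselian and $\g$ is divisible.
\end{enumerate}
\end{theorem}

\begin{proof}
Let us first prove that the conditions are sufficient. In all cases we may assume that $\phi=\phi^*$ and $I_1=I_1^*$.

Suppose that $\g$ is dense and the types are commensurable. If $w(z)<0$, there is $c\in K$ with $\ga<v(c)<\ga-w(z)$. Then $c\in I_1$ and $zc\notin I_1$. Therefore, $\oo_w=\{z\in K_\phi\mid zI_1\subset I_1\}$, and we get $w=w^*$. Since no element of $\g$ lies strictly between $\ga$ and $\ga^*$, we have $\ga=\ga^*$.

Suppose that $v$ is henselian and the types are incommensurable. Then $w=w^*$ and $\g_\mu=\g_w\oplus\Z\ga$. The order of this group is determined by that of $\g_w$ and the sets $\{\alpha\in\g_w\mid\alpha>n\ga\}$, for $n\ge1$. Hence, if $I_n=I_n^*$ for all $n$, there is an order isomorphism $\g_\mu\to\g_{\mu^*}$ fixing $\g_w$ and sending $\ga$ to $\ga^*$. It transforms $\mu$ into $\mu^*$, so that $\ty\equiv\ty^*$. Now, the equalities $I_n=I_n^*$ hold if $\ord_\ty=\ord_{\ty^*}$, by Proposition \ref{compare}. They also follow from $I_1=I_1^*$ if $\g$ is divisible, because then $\g_w=\g$ and $\alpha>n\ga$ amounts to $\alpha/n>\ga$.

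For the necessity, we apply Proposition \ref{construct}. Note that all triples $(x,v,\ga)$ are admissible. If $\g$ is not dense, take $\ga<\ga^*$ in an interval of $\gq$ which misses $\g$. If $\g$ is not divisible, take $\alpha\in\gq\setminus\g$, and let $\ga=(\alpha,-1)$, $\ga^*=(\alpha,1)$ in the lexicographic product $\gq\times\Z$. In both cases, $(x,v,\ga)$ and $(x,v,\ga^*)$ yield inequivalent types with the same representatives. They are commensurable in the first case and incommensurable in the second.

Finally, if $v$ is not henselian, it has two different extensions $w$, $w^*$ to some field $K_\phi$. Take $\ga$ greater than all elements of $\gq$. The triples $(\phi,w,\ga)$ and $(\phi,w^*,\ga)$ are admissible, with $I_n=I_n^*=0$ for all $n$. They yield inequivalent incommensurable types with the same order function and the same representatives.
\end{proof}

\subsection{A test with one polynomial}
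Let $\ty$ be a proper type over $v$. A set $X$ of nonzero polynomials is a \emph{test set} for $\ty$ if every proper type over $v$ whose order function agrees with $\ord_\ty$ on $X$ is equivalent to $\ty$.

\begin{theorem}\label{test}
Let $\ty$ be a proper type of degree $m$ over a nontrivial valuation $v$. The following conditions are equivalent.
\begin{enumerate}
\item The group $\g$ has a least positive element.
\item There is a test set for $\ty$ formed by five polynomials of degree at most $m$.
\item There is a test set for $\ty$ formed by one polynomial.
\item There is a finite test set for $\ty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\ep$ be the least positive element of $\g_w$. The extensions of $v$ to $K_\phi$ are finite in number and pairwise incomparable. By Lemma \ref{approx}(2), there are $a,b\in V_\phi$ with $w(a)=\ga$, $w(b)=\ga+\ep$, and $u(a)=u(b)$ for every other extension $u$. The values of $\ord_\ty$ at
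$$\phi,\quad\phi+b,\quad\phi+a,\quad a,\quad b$$
are $1,1,0,0,0$. Let $\ty^*$ be a proper type over $v$ with the same values. By (\ref{dom}),
$$\mu^*(a)\le\mu^*(\phi)<\mu^*(b).$$
Let $u\ge\mu^*$ be the extension of $v$ to $K_\phi$ that Proposition \ref{leaves}(2) attaches to $\ty^*$. Then $u(a)=\mu^*(a)<\mu^*(b)=u(b)$. Hence $u=w$, and $\ga\le\mu^*(\phi)<\ga+\ep$.

In particular, $(\phi,w,\mu^*(\phi))$ is admissible, and Lemma \ref{irred} shows that $\mu^*=u$ on $V_\phi$. Thus, $\ty^*$ divides no polynomial of degree less than $m$, and $\phi$ is a representative of $\ty^*$. Since $\ty^*$ is proper, $\mu^*(\phi)$ belongs to $\g_w$, so that it equals $\ga$. This proves (2).

Let $g_0,\dots,g_4$ be as in (2), and put $g=\prod_ig_i^{(m+1)^i}$. For every type $\ty^*$, the integers $\ord_{\ty^*}(g_i)\le m$ are the digits of $\ord_{\ty^*}(g)$ in base $m+1$. Hence, (2) implies (3), which implies (4).

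If (1) fails, every positive element of $\gq$ is greater than some positive $\delta\in\g$. The types $([\mu;\phi,\ga+\delta],\phi)$ are proper and not equivalent to $\ty$. Let $g=\sum_ia_i\phi^i$ have $\ord_\ty(g)=s$. By Proposition \ref{basic}(1), $g$ still has order $s$ for the new type as soon as $s\delta<\mu(a_i\phi^i)-\mu(g)$ for all $i<s$. This can be achieved for any finite set of polynomials, so that (4) fails.
\end{proof}

\section{Independence of types}\label{secIndep}

Let us call a valuation \emph{exceptional} if its residue field is finite and its value group has a least positive element. This property passes up and down in finite extensions. The $p$-adic valuations are the basic examples.

\begin{theorem}\label{indep}
Let $\ty_1,\dots,\ty_r$ be pairwise inequivalent proper types on $K[x]$ of degree at most $M$, over arbitrary valuations of $K$.
\begin{enumerate}
\item The functions $\ord_{\ty_1},\dots,\ord_{\ty_r}$ are linearly independent over $\Q$ on the set of monic polynomials of degree at most $2M$.
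\item If no $\ty_j$ lies over an exceptional valuation, they are linearly independent on the set of monic polynomials of degree at most $M$.
\item Every proper type $\ty$ of degree $M$ over an exceptional valuation $v$ belongs to a finite family of pairwise inequivalent proper types of degree $M$ over $v$, whose order functions are linearly dependent in degree less than $2M$.
\end{enumerate}
\end{theorem}

The bound in (2) is optimal too, since a type of degree $M$ divides nothing of smaller degree. The proof uses B. H. Neumann's lemma: a group is not a finite union of cosets of subgroups of infinite index \cite{Neu}. The relevant indices are controlled by the following observation.

\begin{lemma}\label{index}
Let $u$, $u'$ be valuations on a field. If the additive group $\oo_u\cap\m_{u'}$ has finite index in $\oo_u$, then $\oo_u=\oo_{u'}$ and the residue field is finite.
\end{lemma}

\begin{proof}
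The powers of an element of $\oo_u\setminus\oo_{u'}$ would be pairwise incongruent modulo $\m_{u'}$. Hence $\oo_u\subset\oo_{u'}$, and $\m_{u'}$ is a prime ideal of $\oo_u$. Having finite index, it is the maximal ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
For (1) and (2), it suffices to find a monic polynomial of the allowed degree which is divided by exactly one of the types. Indeed, this can then be applied to the types occurring in a nontrivial linear relation.

Let $m$ be the least degree of the types. Among the types of degree $m$, choose one whose set of representatives is maximal for inclusion, say $\ty=\ty_1=(\mu,\phi)$. Let $V$ be the space of polynomials of degree less than $m$. No $\ty_j$ divides a nonzero element of $V$. From now on $j>1$, and $\mu_j$ is the valuation of $\ty_j$.

\medskip\noindent{\bf Step 1. Polynomials of degree $m$.}
By (\ref{rep}), $\rep(\ty)$ is a coset of a subgroup $I$ of $V$. The representatives of $\ty$ divided by $\ty_j$ form the set $C_j=\rep(\ty)\cap\rep(\ty_j)$. It is either empty or a coset of a subgroup of $I$. Moreover, $C_j\ne\rep(\ty)$, by Theorem \ref{main} and the choice of $\ty$. By Neumann's lemma, we may choose $\phi\in\rep(\ty)$ outside all $C_j$ of infinite index. If $\phi$ lies in no $C_j$, we are done.

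Suppose that $\phi\in C_j$. Let $(\phi,w,\ga)$ and $(\phi,w_j,\ga_j)$ be the data of $\ty$ and $\ty_j$, and let $I'=\rep(\ty_j)-\phi$. Then $1<(I\colon I\cap I')<\infty$. For $z\in I\setminus I'$ we have $z\oo_w\subset I$ and $I'\subset z\m_{w_j}$ in $K_\phi$. Hence, $\oo_w\cap\m_{w_j}$ has finite index in $\oo_w$. By Lemma \ref{index}, we may identify $w_j=w$, and the residue field of $w$ is finite.

Now, $\ga<w(z)\le\ga_j$. The interval $(\ga,\ga_j]$ of $\g_w$ is finite, because elements with different values in it are incongruent modulo $I'$. Since $\ga\in\g_w$, this group has a least positive element $\ep$. Thus, $\ty$ lies over an exceptional valuation, and (2) is proved. We have also seen that
\begin{equation}\label{above}
\ty_j\mbox{ divides }\phi\ \Longrightarrow\ w_j=w\ \mbox{ and }\ \ga_j\ge\ga+\ep.
\end{equation}

\medskip\noindent{\bf Step 2. Polynomials of Eisenstein shape.}
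It remains to treat the case in which $w$ is exceptional. Let $k=\lfloor M/m\rfloor+1\ge2$, so that $M<km\le2M$. Put
$$J=\{b\in V\mid w(b)>k\ga+\ep\}\ \subset\ \bar J=\{b\in V\mid w(b)\ge k\ga+\ep\}.$$
The index $(\bar J\colon J)$ is finite. Fix $a_0\in\bar J\setminus J$ and consider the coset $E=\phi^k+a_0+J$. The type $\ty$ divides every element of $E$. By (\ref{above}), a type $\ty_j$ dividing $\phi$ divides none of them.

Suppose that $\ty_j$ does not divide $\phi$, but divides some $G=\phi^k+a\in E$. By (\ref{dom}), we have $\mu_j(a)\le\mu_j(G)$, and the elements of $E$ divided by $\ty_j$ form the coset $G+J'$, where
$$J'=\{b\in J\mid\mu_j(b)>\mu_j(G)\}.$$
We claim that $(J\colon J')=\infty$. By Neumann's lemma, this claim provides an element of $E$ divided by no $\ty_j$, and (1) follows.

\medskip\noindent{\bf Step 3. Proof of the claim.}
Assume that $(J\colon J')<\infty$. By Proposition \ref{augm}, $G$ is a key polynomial for $\rho=[\mu;\phi,\ga+\ep/k]$. Let $u$ be the valuation on $K_G$ which agrees with $\rho$ in degree less than $km$. Let $u'\ge\mu_j$ be the valuation on $K_G$ that Proposition \ref{leaves}(2) attaches to $\ty_j$. We regard $V$ as a subspace of $K_G$. On $V$ we have $u=w$ and $u'=\mu_j$. In particular, $a^{-1}J'\subset\m_{u'}$.

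By Lemma \ref{approx}(1), there is $\xi\in\oo_u\cap\oo_{u'}$ with $u(\xi)=\ep/k$. For $0\le s<k$, the nonzero elements of the subspace $\xi^sa^{-1}V$ have $u$-values in $s\ep/k+\g_w$, and these $k$ cosets are different. By counting dimensions, $K_G$ is the direct sum of these subspaces, and the value of a sum is the least value of its components. Since $0\le s\ep/k<\ep$, an element $\xi^sb/a$ with $b\in V$ lies in $\oo_u$ if and only if $w(b)\ge w(a)$. Therefore,
$$\oo_u=\bigoplus_{0\le s<k}\xi^sa^{-1}\bar J\ \supset\ \bigoplus_{0\le s<k}\xi^sa^{-1}J'.$$
The subgroup on the right has finite index and is contained in $\m_{u'}$. By Lemma \ref{index}, we may identify $u'=u$.

Since $\ty_j$ divides neither $\phi$ nor the nonzero elements of $V$, we have $\mu_j=u=\rho$ on all these polynomials. Taking $\phi$-expansions, we get $\mu_j\ge\rho$. Hence, $\rho\le\mu_j\le u=\rho$ in degree less than $km$. By Proposition \ref{leaves}(2), $\ty_j$ divides no polynomial of degree less than $km$. This contradicts $\deg\ty_j\le M$, and proves the claim.

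\medskip\noindent{\bf Step 4. Proof of (3).}
Let $\ty$ have data $(\phi,w,\ga)$, let $\ep$ be the least positive element of $\g_w$, and let $\mu'=[\mu;\phi,\ga+\ep]$. Take a system of representatives $c_1,\dots,c_q\in V_\phi$ of the finite group $\{w\ge\ga+\ep\}/\{w>\ga+\ep\}$. By Propositions \ref{basic} and \ref{augm}, the pairs $\ty'_i=(\mu',\phi+c_i)$ are proper types. They are inequivalent to each other and to $\ty$, and $\rep(\ty)$ is the disjoint union of the sets $\rep(\ty'_i)$. Let us show that
\begin{equation}\label{relation}
\ord_\ty(g)=\ord_{\ty'_1}(g)+\cdots+\ord_{\ty'_q}(g),\qquad\mbox{if }\deg g<2M.
\end{equation}
Write $g=a_0+a_1\phi$ with $a_0,a_1\in V_\phi$. If $\ord_\ty(g)=0$, then $g\sim_{\mu'}a_0$ and both sides vanish. Otherwise $\ord_\ty(g)=1$, and $c=a_0/a_1\in K_\phi$ has $w(c)\ge\ga+\ep$. Viewing $c$ in $V_\phi$, we have a $\phi$-expansion $a_1c=a_0+b\phi$, and $g=a_1(\phi+c)-b\phi$. If $b\neq0$, then
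$$\mu'(b\phi)>\mu(b\phi)\ge\mu(a_1c)\ge w(a_1)+\ga+\ep=\mu'(a_1(\phi+c)).$$
In any case, $g\sim_{\mu'}a_1(\phi+c)$. Since $\phi+c$ represents exactly one $\ty'_i$, both sides of (\ref{relation}) equal one.
\end{proof}

\section{Characterization of the invariants}\label{secImage}

In this section we find out which sets and which functions come from types. For the sets, the work has already been done.

\begin{theorem}\label{imagerep}
Let $S\subset K[x]$ be a set of monic polynomials of the same positive degree, and take $\phi\in S$. Then $S=\rep(\ty)$ for some type $\ty$ over $v$ if and only if all elements of $S$ are irreducible and $S-\phi$ is an $\oo_w$-submodule of $K_\phi$, for some extension $w$ of $v$. The type can be chosen proper if and only if, moreover, $S-\phi=c\,\m_w$ for some such $w$ and some $c\in K_\phi^*$.
\end{theorem}

\begin{proof}
The conditions are necessary by (\ref{rep}). Conversely, an $\oo_w$-submodule of $K_\phi$ is defined by a final segment of $\g_w$. Thus, it takes the form $\{a\mid w(a)>\ga\}$ for some $\ga$ in an ordered extension of $\g_w$. For the module $c\,\m_w$ we take $\ga=w(c)$. The triple $(\phi,w,\ga)$ is admissible, and Proposition \ref{construct} applies.
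\end{proof}

Let $\om\colon K[x]\setminus\{0\}\to\Z_{\ge0}$ satisfy (\ref{axioms}). It extends to a homomorphism $K(x)^*\to\Z$, which still satisfies (\ref{axioms}), as we see by clearing denominators. Define
$$P=\{p\in K(x)^*\mid\om(p)\ne0,\ \om(1-p)=0\},$$
and let $\m_\om$ be the set formed by $0$ and all nonempty products of elements of $P$.

\begin{theorem}\label{imageord}
A function $\om\colon K[x]\setminus\{0\}\to\Z_{\ge0}$ taking the value $1$ is the order function of a type if and only if it satisfies (\ref{axioms}). In this case, $\m_\om$ is the maximal ideal of a valuation ring $\oo_\om$ of $K(x)$, and the types with order function $\om$ are, up to equivalence, the following ones.
\begin{enumerate}
\item One incommensurable type $(\nu,\phi)$ for each valuation ring $\oo_\nu\subset\oo_\om$ of $K(x)$.
\item At most one commensurable type. It exists if and only if $\m_\om=p\,\oo_\om$ for some $p$ with $\om(p)>0$, and then it has $e=\om(p)$.
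\end{enumerate}
\end{theorem}

We need two lemmas. The first one is not new: it is a case of the construction of valuations from rigid elements \cite{Ware,AEJ}, and close forms of it are found in \cite{BT,Topaz}. We include a proof, which is short because $\Z$ has no torsion. The second one is a variant of \cite[Lem. 4.1]{KP}.

\begin{lemma}\label{rigid}
If $\om$ satisfies (\ref{axioms}), then $\m_\om$ is the maximal ideal of a valuation ring $\oo_\om$ of $K(x)$. A valuation $\nu$ on $K(x)$ satisfies $\om(\oo_\nu^*)=0$ if and only if $\oo_\nu\subset\oo_\om$.
\end{lemma}

\begin{proof}
Note that $\om(-1)=0$. If $\om(f)\ne0$, then exactly one of $f$, $f^{-1}$ belongs to $P$, because $\om(1-f)\in\{0,\om(f)\}$ and $\om(1-f^{-1})=\om(1-f)-\om(f)$.

Let $z=p_1\cdots p_n$ with $p_i\in P$. We show by induction that $z\ne1$ and $\om(1-z)=0$. For $n\ge2$, the identity $1-z=(1-p_i)+p_i(1-z/p_i)$ shows that $z\ne1$ and $l:=\om(1-z)\in\{0,\om(p_i)\}$ for all $i$. If $l\ne0$, then $\om(z)=nl$, and (\ref{axioms}) gives $l\in\{0,nl\}$, which is absurd. In particular, $1\notin\m_\om$.

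Let $U=\{u\in K(x)^*\mid u,u^{-1}\notin\m_\om\}$. Then $\om(U)=0$ and $-1\in U$. For $u\in U$ and $p\in P$ we have $up\in P$; otherwise $(up)^{-1}\in P$ and $u^{-1}=p(up)^{-1}\in\m_\om$. Hence $uP=P$. Conversely, $uP=P$ implies $u^{\pm1}\m_\om=\m_\om$, so that $u\in U$. Thus, $U$ is the stabilizer of $P$, and it is a group. The set $\oo_\om=U\cup\m_\om$ is closed under products and contains $f$ or $f^{-1}$ for every $f\ne0$.

Let us show that $1-\m_\om\subset U$. For $p,q\in P$, consider
$$y=1-(1-p)q=(1-p)(1-q)+p=(1-q)+pq.$$
The first two expressions show that $y\ne0$ and that $l:=\om(y)$ lies in $\{0,\om(q)\}\cap\{0,\om(p)\}$. If $l\ne0$, the third one gives $l\in\{0,2l\}$, which is absurd. Hence, $(1-p)P\subset P$. Since $(1-p)^{-1}=1-p'$ with $p'=-p/(1-p)\in P$, we deduce that $1-p\in U$. Now, if $1-z\in U$, then
$$1-pz=(1-p)(1-p''),\qquad p''=-p(1-z)/(1-p)\in P,$$
so that $1-pz\in U$. The assertion follows by induction.

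If $h\in\oo_\om$ and $1-h=z^{-1}$ with $z\in\m_\om$, then $1-z=-hz\in\m_\om$, against what we have just proved. Therefore $1-\oo_\om\subset\oo_\om$, and $\oo_\om$ is a valuation ring with group of units $U$.

Finally, $\oo_\nu\subset\oo_\om$ implies $\oo_\nu^*\subset U$. Conversely, suppose that $\om(\oo_\nu^*)=0$ and take $p\in P$. Neither $p$ nor $(1-p)/p$ is a unit of $\oo_\nu$, so that $\nu(p)>0$. Hence $\m_\om\subset\m_\nu$, which means that $\oo_\nu\subset\oo_\om$.
\end{proof}

\begin{lemma}\label{incomm}
Suppose that $\om$ satisfies (\ref{axioms}), takes the value $1$, and vanishes on $\oo_\nu^*$ for a valuation $\nu$ on $K(x)$. Let $\phi$ be a monic polynomial of least degree with $\om(\phi)>0$. Then $(\nu,\phi)$ is an incommensurable type with order function $\om$.
\end{lemma}

\begin{proof}
The integer $\om(f)$ depends only on $\nu(f)$. Being nonnegative, $\om$ vanishes on $K^*$, hence on all nonzero polynomials of degree less than $\deg\phi$. Thus, the nonzero terms of a $\phi$-expansion $g=\sum_sa_s\phi^s$ have different $\nu$-values. We get $g\sim_\nu a_s\phi^s$ for a unique $s$, and $\om(g)=s\,\om(\phi)$. In particular $\om(\phi)=1$, and $\phi\mid_\nu g$ if and only if $\om(g)>0$. Therefore, $\phi$ is a key polynomial and the order function is $\om$. No positive multiple of $\nu(\phi)$ lies in $\g_w$, since $\om$ vanishes on this group.
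\end{proof}

\begin{proof}[Proof of Theorem \ref{imageord}]
Let $\om=\ord_\ty$. If $\om(f)\ne\om(g)$, then $f$ and $g$ have different values for the valuation $\tilde\mu$ of (\ref{tilde}), and (\ref{axioms}) follows. The converse is a consequence of Lemmas \ref{rigid} and \ref{incomm}, which also provide the types in (1).

If $\ty$ is incommensurable, then $\ord_\ty(g)$ is the coefficient of $\ga$ in $\mu(g)\in\g_w\oplus\Z\ga$. Hence, $\oo_\mu\subset\oo_\om$ by Lemma \ref{rigid}. Two types with the same valuation and the same order function are equivalent, so that (1) is proved.

If $\ty$ is commensurable, it is unique by Theorem \ref{main}. The value group of $\tilde\mu$ is $\{(\alpha+s\ga,s)\mid\alpha\in\g_w,\ s\in\Z\}$, and its least positive element is $(0,e)$. Any $p$ with $\tilde\mu(p)=(0,e)$ belongs to $P$. Since $\oo_{\tilde\mu}\subset\oo_\om$ by Lemma \ref{rigid}, we get $\m_\om\subset\m_{\tilde\mu}=p\,\oo_{\tilde\mu}\subset\m_\om$. Thus, $\m_\om=p\,\oo_\om$ and $\om(p)=e$.

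Conversely, suppose that $\m_\om=p\,\oo_\om$ with $\om(p)>0$. Let $(\nu,\phi)$ be the incommensurable type with $\oo_\nu=\oo_\om$, and let $\mu$ be the coarsening of $\nu$ by the convex subgroup $\Z\nu(p)$. For $g=\sum_sa_s\phi^s\neq0$ we have $\mu(g)=\min_s\mu(a_s\phi^s)$. The $\nu$-values of the terms attaining this minimum differ by multiples of $\nu(p)$; hence they increase with $s$, because $\om(p)>0$. Therefore, $\om(g)$ is the least index attaining the minimum.

If $\om(g)>0$, then $g\sim_\mu g-a_0$, so that $\phi\mid_\mu g$. On the other hand, $g\sim_\mu\phi h$ implies $g\sim_\nu\phi h$, and then $\om(g)>0$. Thus, $(\mu,\phi)$ is a type with order function $\om$. Since $\mu(p)=0$ and $\om(p)\ne0$, it is commensurable.
\end{proof}

\begin{corollary}\label{allindep}
Let $\om_1,\dots,\om_r$ be pairwise different order functions of arbitrary types on $K[x]$. Then they are linearly independent over $\Q$. If the types are proper, the homomorphism $(\om_1,\dots,\om_r)\colon K(x)^*\to\Z^r$ is onto.
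\end{corollary}

\begin{proof}
Let $\nu_j$ be the valuation of the ring $\oo_{\om_j}$. Suppose that $\oo_{\nu_i}\subset\oo_{\nu_j}$. Then $\om_j$ factors through $\g_{\nu_i}=\g_w\oplus\Z\ga$, where $(\phi,w,\ga)$ are the data of the incommensurable type based on $\nu_i$. It vanishes on $\nu_i(K^*)$, which has finite index in $\g_w$. Hence $\om_j=\om_j(\phi)\,\om_i$, and $i=j$ because $\om_j$ takes the value $1$.

Thus, the rings are pairwise incomparable. Take $\beta$ as in Lemma \ref{approx}(2). An element of $\nu_1$-value $\beta$ is a product of elements of the set $P$ attached to $\om_1$. Any factor $p$ of this product has $0<\nu_1(p)\le\beta$ and $\om_1(p)\ne0$. In the proper case we take instead a generator $p$ of $\m_{\om_1}$, for which $\om_1(p)=1$. The lemma yields $h$ with $\om_1(h)=\om_1(p)$ and $\om_j(h)=0$ for $j>1$. The same holds for every index, and both statements follow.
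\end{proof}

\section{Two examples}\label{secEx}

\noindent{\bf The field $\Q_p$.}
The proper types of degree one over the $p$-adic valuation $v$ correspond to the discs $D(c,n)=\{z\in\overline{\Q}_p\mid v(z-c)>n\}$, with $c\in\Q_p$ and $n\in\Z$. The order function counts the roots in the disc. Relation (\ref{relation}) reads
$$\ord_{D(0,0)}=\ord_{D(0,1)}+\ord_{D(p,1)}+\cdots+\ord_{D((p-1)p,1)}.$$
It holds for linear polynomials, and it breaks down at $x^2-p$, as Theorem \ref{indep} predicts.

Also, $D(0,0)$ is the only proper type over $v$ for which $x(x-p)(x-1)$ has order two. Indeed, no other disc contains exactly two of the roots, and types of larger degree divide no linear polynomial.

\medskip\noindent{\bf A field of rank two.}
Let $K=\Q(T)$, and let $v$ be the composite of the $T$-adic and the $5$-adic valuations. We have $\g=\Z^2$ with the lexicographic order, $v(T)=(1,0)$ and $v(5)=(0,1)$. For $\phi=x^2+1$, the valuation $v$ has two extensions $w_+$, $w_-$ to $K_\phi=\Q(i)(T)$, characterized by $w_\pm(2\pm i)=(0,1)$. Let $A=\Q(i)[T]_{(T)}$. All polynomials in $\phi+TA$ are irreducible, because they reduce to $x^2+1$ modulo $T$.

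Take $\ga=(1/e,0)$ with $e\ge1$. The triples $(\phi,w_\pm,\ga)$ are admissible, and they yield commensurable types $\ty_\pm=(\mu_\pm,\phi)$ with a common representative. The valuations $\mu_+$ and $\mu_-$ are not comparable, since
$$\mu_+(2+x)>0=\mu_-(2+x),\qquad\mu_-(2-x)>0=\mu_+(2-x).$$
Both types have $I_n=TA$ for $n<e$, while $\phi^e+T(2+x)$ is divided by $\ty_+$ only. Hence $d(\ty_+,\ty_-)=2e$, which is again the bound of Theorem \ref{main}. For $e>1$, the two types have the same representatives.

Finally, take $\ga$ greater than all elements of $\{0\}\times\Q$ and less than $(\eta,0)$ for every positive $\eta\in\Q$. Then $I_n=TA$ for all $n$, and we obtain two inequivalent incommensurable types over $v$ with the same order function. The commensurable type that Theorem \ref{imageord} attaches to this function does not lie over $v$. It is the pair formed by the Gauss extension of the $T$-adic valuation and the polynomial $x^2+1$.

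\noindent{\small Where an arXiv identifier is given, statements are numbered as in the arXiv version.}

\end{document}
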